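\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{conj}[subsection]{Conjecture}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\T}{\mathcal T}
\newcommand{\HH}{\mathcal H}
\newcommand{\M}{\mathcal M}
\DeclareMathOperator{\mld}{mld}

\title{Minimal log discrepancies on the base of Fano fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study how far the minimal log discrepancy can drop from the total space of a Fano fibration of relative dimension $d$ to its base. For conic bundles the answer is $\frac12$, by the solution of a conjecture of Shokurov due to Han, Jiang and Luo. We prove the optimal bound $\frac d2$ for every $d$, provided the generic fibre has no accumulating subvarieties in a suitable sense. This includes all fibrations whose general fibre is a rational homogeneous space. The degenerate fibres are arbitrary.
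\end{abstract}

\maketitle

\section{Introduction}

The ground field is $\C$.

Let $f\colon X\to Z$ be a contraction whose general fibres are Fano varieties. Arguments by induction on dimension require control of the singularities of $Z$ in terms of those of $X$. M\textsuperscript{c}Kernan and Shokurov conjectured that a positive lower bound for log discrepancies on $X$ gives one on $Z$. After work of Alexeev and Borisov \cite{AB} on the toric case, this was proved by Birkar \cite{B16,B23}.

Sharp statements are harder to come by. Mori and Prokhorov \cite{MP} showed that the base of a terminal threefold conic bundle is canonical. Shokurov conjectured that the base of a canonical conic bundle of any dimension is $\frac12$-lc. Han, Jiang and Luo \cite{HJL} proved this in an additive form: in relative dimension one, a minimal log discrepancy which is at least $1$ drops by at most $\frac12$.

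To formulate the problem in higher relative dimension, suppose $K_X+B\sim_\Q0/Z$ and write the canonical bundle formula as
$$K_X+B\sim_\Q f^*(K_Z+B_Z+M_Z).$$
For a point $z\in Z$ of positive codimension, let $\mld(X/Z\ni z,B)$ be the infimum of the log discrepancies of the divisors over $X$ whose centre on $Z$ is $\bar z$. We expect the following.

\begin{conj}\label{conj}
Assume that $(X,B)$ is klt, $K_X+B\sim_\Q0/Z$, and $X$ is of Fano type over $Z$ of relative dimension $d$. Then
$$\mld(Z\ni z,B_Z+M_Z)\ge \mld(X/Z\ni z,B)-\tfrac d2 .$$
\end{conj}

The constant cannot be lowered, even when the general fibre is $\PP^d$; see \ref{sharp}. For isotrivial toric fibrations the problem is to bound the covering radius of a Fano polytope by $\frac d2$, which is a case of \cite[Conjecture A]{CSS}.

We prove the conjecture under a condition on the generic fibre alone. Let $F$ be a Fano variety and $Y\subseteq F$ a subvariety of positive dimension with resolution $\phi\colon\tilde Y\to Y$. The \emph{Fujita invariant} $a(Y)$ is the least $t$ such that $K_{\tilde Y}-t\phi^*K_F$ is pseudo-effective. Proper subvarieties with $a(Y)\ge1$ are those which may be accumulating in Manin's conjecture \cite{LTT}. Consider the following conditions.
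\begin{itemize}
\item[(A)] $F$ has canonical singularities, and there is $a<1$ such that $a(Y)\le a$ for every $Y\subsetneq F$.
\item[(B)] $F$ is smooth, $a(Y)\le1$ for every $Y$, and for every point $x\in F$ and every $h$, the non-free rational curves of anticanonical degree $h$ through $x$ sweep out a set of dimension at most $h$.
\end{itemize}
Condition (B) holds for every Fano manifold with nef tangent bundle, in particular for every rational homogeneous space; see \ref{examples}.

\begin{thm}\label{main}
Assume that
\begin{itemize}
\item $f\colon X\to Z$ is a contraction of relative dimension $d\ge1$,
\item $(X,B)$ is a sub-pair which is a klt pair over the generic point of $Z$,
\item $K_X+B\sim_\Q0/Z$, and
\item the geometric generic fibre of $f$ is a Fano variety satisfying {\rm(A)} or {\rm(B)}.
\end{itemize}
Then for every prime divisor $D$ over $Z$ there is a prime divisor $E$ over $X$ such that $\operatorname{ord}_E$ restricts to $\operatorname{ord}_D$ and
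$$a(E,X,B)\le a(D,Z,B_Z+M_Z)+\tfrac d2 .$$
In particular, the inequality of Conjecture \ref{conj} holds for $f$.
\end{thm}

\begin{cor}\label{cor-base}
Let $f\colon X\to Z$ be a contraction of relative dimension $d\ge 1$ with $X$ klt, $-K_X$ ample over $Z$, and $K_Z$ $\Q$-Cartier. If the geometric generic fibre satisfies {\rm(A)} or {\rm(B)}, then
$$\mld(Z\ni z)\ge\mld(X/Z\ni z)-\tfrac d2$$
for every point $z$ of positive codimension.
\end{cor}

An automorphism of finite order of a Fano manifold has a fixed point by the holomorphic Lefschetz formula. If its eigenvalues at a fixed point are $e^{2\pi i\theta_j}$ with $0\le\theta_j<1$, its \emph{age} there is $\sum\theta_j$.

\begin{cor}\label{cor-age}
Let $F$ be a Fano manifold of dimension $d$ satisfying {\rm(A)} or {\rm(B)}. Then every automorphism of $F$ of finite order has a fixed point of age at most $\frac d2$.
\end{cor}

All three results come from the following statement over a curve.

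\begin{thm}\label{curve}
Assume that
\begin{itemize}
\item $f\colon X\to Z$ is a contraction of relative dimension $d\ge1$ onto a smooth projective curve,
\item $S\subset Z$ is a finite set, $z\in S$, and $\Theta=(f^*S)_{\rm red}$,
\item $(X,\Theta+f^*z')$ is lc for every $z'\notin S$,
\item $-(K_X+\Theta)$ is ample over $Z$, and
\item the geometric generic fibre $F$ satisfies {\rm(A)} or {\rm(B)}.
\end{itemize}
Then there is a prime divisor $E$ over $X$ with $\operatorname{ord}_Ef^*z=1$ and $a(E,X,\Theta)\le\frac d2$.
\end{thm}

To prove this we count sections of $X$ over a general cover of $Z$ of large degree $\delta$, subject to incidence conditions. The count is a positive integer $D$ with $\log D=O(\delta)$. For each prime $p$ in a long range, the cover degenerates to a nodal curve with many tails, each carrying an automorphism of order $p$. A fixed point of this automorphism contributes about $p/2$ to the genus, which is the origin of the constant $\frac d2$. If the theorem fails, invariant sections have too large a degree, so a definite proportion of the tails carry non-invariant limit sections. This makes $D$ divisible by a high power of $p$. Taking the product over $p$ contradicts the upper bound.

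The comparison between a cyclic cover and its quotient modulo $p$ is familiar from Smith theory and quantum Steenrod operations \cite{SW}, and the last step is Chebyshev's argument. The dimension counts in Lemmas \ref{dim} and \ref{cost} follow the study of non-free sections in \cite{LRT} and of Tevelev degrees in \cite{LP,BLLRST}. Those two lemmas are the only places where the conditions on subvarieties and curves in (A) and (B) are used. We do not know how to remove them, so we do not prove Conjecture \ref{conj} in general.

\section{Preliminaries}

\subsection{Pairs and adjunction}\label{adj}
A contraction is a projective morphism of normal varieties with $f_*\mathcal O_X=\mathcal O_Z$. Divisors have rational coefficients, and the boundary of a sub-pair may have negative ones. We write $a(E,X,B)$ for the log discrepancy.

In the setting of Theorem \ref{main}, let $D$ be a prime divisor on a birational model $Z'$ of $Z$. Let $W$ be a resolution of $X$ mapping to $Z'$, with crepant sub-boundary $B_W$. By definition, $a(D,Z,B_Z+M_Z)$ is the lc threshold of the pullback of $D$ with respect to $(W,B_W)$ over the generic point of $D$. The moduli part is b-nef \cite{A}.

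Suppose that $B_W$ and the pullback of $D$ together have simple normal crossing support. If $\operatorname{ord}_E$ restricts to $\operatorname{ord}_D$, then the centre of $E$ lies in exactly one component $E_0$ of that pullback. This component has multiplicity one, and $a(E_0,X,B)\le a(E,X,B)$. So in Theorem \ref{main} we may always take $E$ on $W$.

\subsection{Examples}\label{examples}
Suppose $T_F$ is nef. Then all rational curves are free. The divisor $K_{\tilde Y}-\phi^*K_F$ is the first Chern class of a quotient of $\phi^*T_F$, so it is pseudo-effective. Hence (B) holds.

\subsection{Optimality}\label{sharp}
Let $\mu_{d+1}$ act on $\PP^d$ with weights $(0,1,\dots,d)$ and on $\mathbb A^n$ by scalars, where $n\ge d(d+1)$. Put $X=(\PP^d\times\mathbb A^n)/\mu_{d+1}$ and $Z=\mathbb A^n/\mu_{d+1}$. Then $\mld(Z\ni0)=\frac n{d+1}$. The standard generator has age $\frac d2$ at each of its fixed points on $\PP^d$. The other elements of the group give log discrepancies at least $\frac{2n}{d+1}$ over $0$. Therefore $\mld(X/Z\ni0)=\frac n{d+1}+\frac d2$.

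\subsection{Covers of a curve}
Fix a smooth projective curve $Z$, a finite set $S\subset Z$ and an integer $e\ge2$. A cover $C\to Z$ by a smooth connected curve is of \emph{type} $(\delta,\gamma,(\nu_s)_{s\in S})$ if
\begin{itemize}
\item it has degree $\delta$, and $C$ has genus $\gamma$,
\item over $s\in S$ there are $\nu_s$ unramified points, and all other points have ramification index $e$, and
\item all branch points outside $S$ are simple.
\end{itemize}
When all $\nu_s$ equal $\nu$ we write $(\delta,\gamma,\nu)$. A finite cover, possibly by a nodal curve, is \emph{good} if some topological disc in $Z\setminus S$ contains all branch points outside $S$ and the images of all nodes, and has connected preimage.

The next lemma is a variant of the theorem of \cite{GHS02}, with the same kind of proof.

\begin{lem}\label{hurwitz}
Assume $\delta\ge2$, $0\le\nu_s\le\delta$, $e\mid\delta-\nu_s$, and $\gamma\ge(g(Z)+|S|+2)\delta$. Then good covers of type $(\delta,\gamma,(\nu_s))$ exist, for any prescribed disc. They all lie in one irreducible component of the Hurwitz space of covers of this type.
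\end{lem}

\begin{proof}
By the Hurwitz formula the number $b$ of simple branch points is at least $3\delta$. A good cover is given by elements of the symmetric group $\mathfrak S_\delta$ with
$$t_1\cdots t_b\prod_{s\in S}g_s\prod_i[a_i,b_i]=1,$$
where the $g_s$ have prescribed cycle types and the $t_j$ are transpositions generating $\mathfrak S_\delta$. The Hurwitz formula gives $b$ the right parity, so such systems exist.

Sequences of $b$ transpositions which generate $\mathfrak S_\delta$ and have a given product form one orbit under braid moves \cite{Kl}. So we can make $t_b$ any transposition we like, while $t_1,\dots,t_{b-1}$ still generate.

The standard loops cut $Z$ into discs around the branch points and the points of $S$, and one further disc. Move the last simple branch point through that further disc, then across one handle loop or around one point of $S$, and back. Apart from $t_b$, only one entry changes. Either $a_i$ or $b_i$ is multiplied by a transposition, or $g_s$ is conjugated by one. This transposition is the conjugate of $t_b$ by a word in the $g_s,a_i,b_i$, so it can be chosen arbitrarily.

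Repeating these moves, we make all $a_i,b_i$ trivial and each $g_s$ a fixed representative of its class. A last application of \cite{Kl} shows that all good covers lie in one connected component. The Hurwitz space is smooth, so this component is irreducible.
\end{proof}

We denote this component by $\HH$. For $\delta\ge3$ its covers have no automorphisms, so it carries a universal family.

\begin{lem}\label{patch}
Let $(\delta,\gamma,\nu)$ be as in Lemma \ref{hurwitz}. Let $C_0\to Z$ be a good cover of degree $\delta$ by a nodal curve of arithmetic genus $\gamma$. Assume that
\begin{itemize}
\item at each node, at least one branch is unramified,
\item over each $s\in S$, the remainders modulo $e$ of the ramification indices add up to $\nu$, and
\item $G$ is a finite group of automorphisms of $C_0$ over $Z$ preserving each branch of each node.
\end{itemize}
Then $C_0\to Z$ has a $G$-equivariant deformation over the germ at $0$ of a linear representation of $G$, whose general members form a Zariski dense subset of $\HH$. It is constant near the points over $S$ of ramification index $1$ or $e$.
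\end{lem}

\begin{proof}
Over a small disc in $Z$ with coordinate $u$, each connected piece of $C_0$ has the form $u=x^a$, or the form $xy=0$, $u=x^a+y$. We deform the pieces as follows.
\begin{enumerate}
\item Over a point of $S$, if $a\ne1,e$, write $a=\rho+er$ with $0\le\rho<e$ and take
$u=\prod_{i=1}^\rho(x-\alpha_i)\prod_{j=1}^r(x-\beta_j)^e$.
\item At a smooth ramification point not over $S$, take $u=x^a+\alpha_1x^{a-1}+\dots+\alpha_a$.
\item At a node, take $xy=\tau$ and $u=x^a+\alpha_1x^{a-1}+\dots+\alpha_a+y$.
\end{enumerate}
For small values of the parameters, the covers of the boundary annuli are canonically unchanged, so the pieces glue. The group $G$ permutes the pieces and multiplies the coordinates $x$ by roots of unity. Hence it acts on the family, linearly on the parameters.

In each case the number of critical points not over $S$ equals the number of parameters, counted modulo translations of $x$ in (1) and (2). By Riemann's existence theorem, the critical values determine a general member up to finitely many choices. So the critical values vary independently. Thus a general member is good of type $(\delta,\gamma,\nu)$, with general simple branch points.
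\end{proof}

\begin{lem}\label{bezout}
Let $X\subset Z\times\PP^u$ be cut out by sections of $A\boxtimes\mathcal O(q)$, for a line bundle $A$ on $Z$. Let $C\to Z$ be a cover of genus $\gamma\ge1$, and let $h\ge2\gamma$. Consider the maps $s\colon C\to X$ over $Z$ with $\deg s^*\mathcal O(1)=h$, subject to finitely many conditions $s(x_j)\in\Lambda_j$, where $\Lambda_j\subset\PP^u$ is a linear subspace. The number of isolated solutions is at most $q^{(u+1)(h+1)}(u+1)^\gamma$.
\end{lem}

\begin{proof}
Maps $C\to\PP^u$ of degree $h$ form an open subset of the bundle $\mathbf P$ of lines in $\mathcal E^{\oplus(u+1)}$, where $\mathcal E$ is the Picard bundle on $\operatorname{Pic}^hC$. The dual of $\mathcal E$ is ample, and $c(\mathcal E)^{-1}$ is the exponential of the theta class \cite[Chapter VII]{ACGH}. So the tautological class $\xi$ is ample and $\xi^{\dim\mathbf P}=(u+1)^\gamma$. Moreover, $\dim\mathbf P\le(u+1)(h+1)$.

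Evaluate the equations of $X$ at sufficiently many points of $C$, and the $q$-th powers of the equations of $\Lambda_j$ at $x_j$. This cuts out the solutions by sections of line bundles numerically equivalent to $q\xi$. Impose these sections one at a time. The sum of the numbers $(q\xi)^{\dim V}\cdot V$ over the irreducible components $V$ of the zero set never increases, which gives the bound.
\end{proof}

\section{Proof of main results}

\subsection{Set-up}\label{setup}
Until the end of the proof of Theorem \ref{curve} we work in its setting, and assume that it fails.

Let $\pi\colon W\to X$ be a log resolution of $(X,\Theta)$. After enlarging $S$ we may assume that $W\to Z$ is smooth outside $S$. Let $W_S$ be the reduced preimage of $S$. Put
$$H=-(K_X+\Theta)+f^*(K_Z+S),\qquad K_W+W_S=\pi^*(K_X+\Theta)+R.$$
The coefficient in $R$ of a component $E$ of $W_S$ is $a(E,X,\Theta)$. As $(X,\Theta)$ is lc and $F$ is canonical, $R$ is effective and exceptional. Since the theorem fails, there is $\mu>\frac d2$ such that every component of multiplicity one over $z$ has coefficient at least $\mu$ in $R$.

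Let $\T$ be the kernel of the surjection from $T_W(-\log W_S)$ to the pullback of $T_Z(-\log S)$. It is a vector bundle of rank $d$, and
$$c_1(\T)=\pi^*H-R.$$
Fix a rational number $c>0$ such that $L=H+cf^*z$ is ample. Embed $X$ in $Z\times\PP^u$ so that $\mathcal O(1)$ is a positive integral multiple of $L$.

A \emph{section} over a cover $C\to Z$ means a map $s\colon C\to X$ over $Z$. We use the same letter for its lift to $W$, when this is defined. An irreducible family $M$ of sections is \emph{spread} if there are $2g(C)+1$ distinct points of $C$, not over $S$, such that evaluation from $M$ to the product of the corresponding fibres is dominant.

\begin{lem}\label{dim}
Let $M$ be an irreducible variety of sections over $C$, and let $s\in M$.
\begin{enumerate}
\item We have $\dim M\le L\cdot s+d$.
\item If {\rm(A)} holds with $a>0$ and $M$ is not spread, then $\dim M\le aL\cdot s+(2g(C)+2)d$.
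\item If $M$ is spread, and $C\to Z$ has degree $N$ and is unramified over $z$, then
$$L\cdot s\ge\dim M+d(g(C)-1)+N(\mu+c).$$
\end{enumerate}
\end{lem}

\begin{proof}
We may take $s$ general and, in (1) and (2), assume $\dim M>0$. Let $Y\subseteq X\times_ZC$ be the variety swept out by $M$, and let $\tilde Y$ be a resolution. Suppose that its geometric generic fibre over $C$ has Fujita invariant at most $t>0$. Then $K_{\tilde Y/C}+tL$ is pseudo-effective. Indeed, for rational $t'>t$ the class $t'L$ is represented by a klt boundary $\Gamma$, and $K_{\tilde Y}+\Gamma$ is big on the general fibre. The direct images of sufficiently divisible multiples of $K_{\tilde Y/C}+\Gamma$ are then nonzero, and they are weakly positive by \cite[Theorem 4.13]{Ca}.

The normal bundle of $s$ in $\tilde Y$ is generically generated by global sections. So its $h^0$ is at most its degree plus its rank. As the sections cover $\tilde Y$, we get
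$$\dim M\le-K_{\tilde Y/C}\cdot s+d\le tL\cdot s+d.$$
We can always take $t=1$, which proves (1).

For (2), take a largest set of points not over $S$ at which evaluation is dominant. A component of a general fibre of this evaluation has codimension at most $2g(C)d$ in $M$. By maximality it sweeps out a proper subvariety, so the above applies to it with $t=a$.

For (3), the orders of contact of a general member with the components of $W_S$ are constant. Hence the tangent space of $M$ at $s$ embeds in $H^0(s^*\T)$. Since $M$ is spread, $s^*\T(-\sum x_i)$ is generically generated for some $2g(C)$ points $x_i$. Therefore $H^1(s^*\T)=0$, and
$$\dim M\le H\cdot s-R\cdot s-d(g(C)-1).$$
At each of the $N$ points over $z$, the section meets a component of multiplicity one. So $R\cdot s\ge N\mu$. Finally, $L\cdot s=H\cdot s+cN$.
\end{proof}

\subsection{Auxiliary curves}\label{aux}
The smooth locus of a general fibre of $f$ is rationally connected. This is classical for Fano manifolds \cite{K}, and it holds for all klt Fano varieties by \cite[Corollary 1.2]{X}. So two general points of a general fibre are joined by a very free rational curve in the smooth locus, of bounded degree and disjoint from $R$. We call these curves \emph{links}.

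Let $e\ge2$ be a common multiple of the multiplicities of the components of $f^*S$. A general complete intersection curve in $X$ is disjoint from $\pi(R)$ and meets $\Theta$ transversally at smooth points. Let $C_1$ be a cover of it whose ramification index over $Z$ is $e$ at every point above $S$. Attach many general links and smooth the resulting comb, as in \cite[\S2]{GHS03}. We obtain a section $s_1$ over $C_1$ which meets $W_S$ only at its smooth points and satisfies
$$R\cdot s_1=0,\qquad H^1(s_1^*\T(-x-x'))=0\quad\text{for all }x,x'\in C_1 .$$
By \cite{GHS03} there is also a section $s_0$ of $W\to Z$, which we may take with the same vanishing. Put
$$c_0=R\cdot s_0,\qquad\beta=g(C_1)+g(Z)+|S|+2,\qquad\theta=\tfrac13\left(\mu-\tfrac d2\right).$$

Fix a multiple $N$ of $e$ with $N\theta\ge1+\frac d2$. By Lemma \ref{hurwitz} there is a good cover $Q\to Z$ of degree $N$ and genus $g(Q)>\beta N$, which is unramified over $z$ and has index $e$ at all points over $S\setminus\{z\}$. For an integer $\kappa$ put
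$$\Phi(\kappa)=\kappa+d(g(Q)-1)+N(\mu+c).$$

A \emph{condition} on a cover is a pair $(x,\Lambda)$ consisting of a point of the cover and a linear subspace of $\PP^u$. It is a \emph{point condition} if $\Lambda$ has codimension $d$, and a \emph{hyperplane condition} if $\Lambda$ has codimension $1$.

\begin{lem}\label{cost}
There are integers $n,m_0\ge0$ with the following property. Take $n$ point conditions and $m\ge m_0$ hyperplane conditions $(x_j,\Lambda_j)$ on $Q$, all very general. Let $s$ be a section over $Q$. Suppose that each $s(x_j)$ is joined to $\Lambda_j$ by a possibly trivial tree of rational curves in its fibre, of $L$-degree $h_j$. Then
$$L\cdot s+\sum h_j\ge\Phi(dn+m).$$
\end{lem}

\begin{proof}
In case (A) we take $n=0$ and $m_0$ large. In case (B) we take $n$ large and $m_0=0$. Put $\kappa=dn+m$ and $l=2g(Q)+1$. Let $b$ be the number of $j$ with $h_j>0$. Very general fibres of $f$ are abstractly isomorphic to $F$, so the fibres over the $x_j$ satisfy (A) or (B).

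Fix $s$ and the numbers $h_j$. We bound the codimension of the set of $\Lambda_j$ which can be reached. If $h_j=0$, it is $\operatorname{codim}\Lambda_j$. We claim that if $h_j>0$, it is at least $\operatorname{codim}\Lambda_j-(h_j-1)$.

A rational curve has Fujita invariant at most $1$, hence degree at least $2$. This proves the claim for hyperplane conditions. For a point condition we are in case (B). The tree contains a chain from $s(x_j)$ to a very general point of the fibre, so the last curve of the chain is free. Free curves of degree $h$ through a given point sweep out a set of dimension at most $h-1$, and non-free ones a set of dimension at most $h$. So such chains end in a set of dimension at most $h_j-1$, and the claim follows.

Let $M$ be a component of the space of sections over $Q$ containing $s$. There are countably many choices of $M$ and $(h_j)$, and the $\Lambda_j$ are very general. Therefore
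\begin{equation}\label{count}
\dim M+\sum h_j\ge\kappa+b .
\end{equation}
If $M$ is spread, we conclude by Lemma \ref{dim}(3). So assume that it is not.

In case (B), fewer than $l$ of the point conditions have $h_j=0$, as otherwise $M$ would be spread. Thus $b>n-l$. By \eqref{count} and Lemma \ref{dim}(1),
$$L\cdot s+\sum h_j\ge\kappa+n-l-d.$$
This is at least $\Phi(\kappa)$ when $n$ is large.

In case (A) we may assume $\frac12\le a<1$. The section $s$ satisfies $m-b$ very general hyperplane conditions, so $\dim M\ge m-b$. By Lemma \ref{dim}(2),
$$L\cdot s+\sum h_j\ge\frac{m-b-(l+1)d}{a}+2b\ge\frac{m-(l+1)d}{a}.$$
This is at least $\Phi(m)$ when $m$ is large.
\end{proof}

Fix such $n$ and $m_0$. Let $\eta\in(0,\frac14)$ be a rational number, to be chosen below. Let $\delta$ be a large integer such that $\delta$ and $\nu=\eta\delta$ are multiples of $2N\deg(C_1/Z)$. Put
\begin{equation}\label{genus}
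\gamma=\frac\delta N\left(g(Q)-1+\frac{N+1}2\right)+3\beta\nu .
\end{equation}
Then $\gamma\ge\beta\delta$. From now on $\HH$ is the component of Lemma \ref{hurwitz} for the type $(\delta,\gamma,\nu)$.

\begin{lem}\label{exist}
There is a constant $\lambda$, independent of $\eta$ and $\delta$, with the following property. The space of sections over the covers in $\HH$ has an irreducible component $\M$ dominating $\HH$, of relative dimension $r$ say, such that
\begin{enumerate}
\item evaluation at $(n+m_0)\delta+2\gamma+1$ general points is dominant,
\item $L\cdot s\le\lambda\delta$ for $s\in\M$, and
\item $L\cdot s\le r+d(\gamma-1)+c_0\nu+c\delta$ for $s\in\M$.
\end{enumerate}
\end{lem}

\begin{proof}
Take $\nu$ general deformations of $s_0$ and $(\delta-\nu)/\deg(C_1/Z)$ general deformations of $s_1$. Their domains form a disconnected cover of degree $\delta$. Glue $\delta-1$ pairs of points, lying over general points of a small disc, so as to connect all the sheets. The arithmetic genus is then at most $\beta\delta$. Glue further general pairs until it equals $\gamma$. The resulting cover $C_0$ is as in Lemma \ref{patch}, with $G$ trivial.

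Insert a link at each node. Attach $(n+m_0)\delta+2\gamma+1$ further links at general points, and mark one more point on each of these. We get a map $\hat s$ to $W$ from a nodal curve $\hat C$ which contracts onto $C_0$. Since links are very free, $H^1(\hat s^*\T(-\Sigma))=0$, where $\Sigma$ is the set of marked points.

After a dominant base change, the deformation of Lemma \ref{patch} lifts to a smoothing of $\hat C$. It is constant near the points over $S$. The normalised pullback of $W$ is smooth over the family of curves along $\hat s$, with relative tangent bundle $\hat s^*\T$. So $\hat s$ deforms without obstruction. Over a general cover in $\HH$ we obtain a family of sections satisfying (1), of dimension
$$\chi(\hat s^*\T)=L\cdot s-c\delta-c_0\nu-d(\gamma-1).$$
Let $\M$ be a component containing these sections. Then $r$ is at least this number, which gives (3). The curve $\hat C$ has $O(\delta)$ components of bounded degree, uniformly in $\eta$, which gives (2).
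\end{proof}

\subsection{The count}
On a cover in $\HH$ we impose $n_1=n\delta/N$ point conditions and $n_2=r-dn_1$ hyperplane conditions. Let $P$ be the irreducible variety parametrising the covers together with these conditions. Let $I\subset P\times_\HH\M$ be the locus where the section satisfies them. Then $I$ is irreducible, dominates $\M$, and has the same dimension as $P$.

The map $I\to P$ is dominant. Indeed, general point conditions can be satisfied by Lemma \ref{exist}(1). On a family of sections of positive dimension, evaluation at a general point is not constant. So each general hyperplane condition in turn cuts out a non-empty divisor. Let $D\ge1$ be the degree of $I\to P$.

The solutions over a general point of $P$ are isolated in the space of all sections. By Lemmas \ref{exist}(1) and \ref{dim}(1) we have $L\cdot s\ge r-d\ge2\gamma$. Thus Lemmas \ref{bezout} and \ref{exist}(2) give
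\begin{equation}\label{upper}
\log D=O(\delta).
\end{equation}

Put $m=\lfloor n_2N/\delta\rfloor$, $\kappa=dn+m$ and $\Phi=\Phi(\kappa)$. Then $m\ge m_0$, and
$$\kappa\le rN/\delta<\kappa+1.$$
Since $r\le\lambda\delta+d$, we have $\Phi\le\Phi_0$ for a constant $\Phi_0$ independent of $\eta$ and $\delta$. We now fix $\eta$ so small that
$$(c_0+3\beta d)\eta\le\theta\quad\text{and}\quad4\eta\le N\theta/\Phi_0 .$$
By Lemma \ref{exist}(3) and \eqref{genus}, every $s\in\M$ satisfies
$$L\cdot s\le\frac\delta N\left(\Phi-3N\theta+1+\frac d2\right)+(c_0+3\beta d)\nu\le\frac\delta N(\Phi-N\theta).$$
Hence
\begin{equation}\label{budget}
L\cdot s\le(1-4\eta)\frac\delta N\Phi .
\end{equation}

\begin{lem}\label{div}
Let $p$ be a prime with $e/\eta\le p\le\nu/N$. Then the exponent of $p$ in $D$ is at least $\eta\delta/(pN)$.
\end{lem}

\begin{proof}
\emph{Step 1. A symmetric cover.} Fix a disc for which $Q$ is good, and a general point $o\in Q$ over it. Since $p$ is odd, there is a cyclic cover $T\to Q$ of degree $p$ branched exactly at $o$ and the $N$ points over $z$. It satisfies
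$$g(T)=1+p(g(Q)-1)+\frac{(N+1)(p-1)}2\le p\left(g(Q)-1+\frac{N+1}2\right).$$
Put
$$k=\Big\lfloor\frac{\delta-2\nu}{pN}\Big\rfloor,\qquad\delta'=\delta-kpN,\qquad\gamma'=\gamma-kg(T).$$
Then $2\nu\le\delta'\le3\nu$, and $\gamma'\ge3\beta\nu\ge\beta\delta'$ by \eqref{genus}. Let $\rho$ be the remainder of $p$ modulo $e$. We have $kN\rho\le e\delta/p\le\nu$.

By Lemma \ref{hurwitz} there is a cover $C'$ of degree $\delta'$ and genus $\gamma'$, good for the same disc, with $\nu_z=\nu-kN\rho$ and $\nu_s=\nu$ for $s\ne z$. We may assume it is unramified over the image of $o$. Attach $k\le\delta'$ copies $T_1,\dots,T_k$ of $T$, at their points above $o$, to distinct points of $C'$ over that image. The resulting cover $C_0$ satisfies the assumptions of Lemma \ref{patch}. Here $G=(\Z/p)^k$, and its $i$-th factor acts on $T_i$.

Choose $n$ point conditions and $m$ hyperplane conditions on $Q$ as in Lemma \ref{cost}, and pull them back to each $T_i$. This uses $kpn\le n_1$ point conditions and $kpm\le n_2$ hyperplane conditions. Place the remaining conditions at general points of $C'$.

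\emph{Step 2. Limits of solutions.} Deform $C_0$ as in Lemma \ref{patch}, and deform all the conditions independently. The parameters form a linear representation of $G$. Let $\mathcal O$ be its complete local ring at the origin, with fraction field $K$. The family is algebraic over $\mathcal O$, being finite over $Z\times\operatorname{Spec}\mathcal O$. The induced map sends $\operatorname{Spec}K$ to the generic point of $P$. So the solutions form an \'etale $K$-algebra $\mathcal A$ of degree $D$. The set of solutions does not depend on the order of the conditions, so the action of $G$ on $K$ extends to $\mathcal A$.

Diagonalise the representation. Let $v$ be the monomial valuation on $K$ defined by positive, rationally independent weights on the eigencoordinates. It is $G$-invariant and has residue field $\C$. Let $\mathcal V$ be the set of its extensions to the factors of $\mathcal A$. They all have residue field $\C$, and there is no defect in residue characteristic zero. Therefore
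$$D=\sum_{w\in\mathcal V}e(w/v).$$
The group $G$ permutes $\mathcal V$ and preserves the ramification indices $e(w/v)$. The size of an orbit is a power of $p$. So it is enough to show that every orbit has size at least $p^{\eta\delta/(pN)}$.

Let $w\in\mathcal V$. The graph of the corresponding solution has a limit at $w$ as a stable pointed map. This limit consists of a section over each component of $C_0$ together with rational curves in the fibres of $f$. It has the same $L$-degree as the members of $\M$. For each condition $(x,\Lambda)$, the value of the section at $x$ is joined to $\Lambda$ by a tree of rational curves lying over $x$. Let $\sigma_i$ be the limit section over $T_i$. Call $i$ \emph{invariant} if $\sigma_i$ is invariant under $\Z/p$.

The sections $\sigma_i$ are determined by $w$. An element of $G$ which fixes $w$ acts trivially on the residue field, so it preserves all of them. Hence its $i$-th coordinate vanishes unless $i$ is invariant. If there are $k_0$ invariant indices, the orbit of $w$ therefore has size at least $p^{k-k_0}$.

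\emph{Step 3. Few indices are invariant.} If $i$ is invariant, then $\sigma_i$ descends to a section over $Q$. Each condition on $Q$ has $p$ copies on $T_i$. Among the corresponding $p$ trees choose one of least degree. Lemma \ref{cost} applies to the section over $Q$ and the chosen trees. It shows that the part of the limit over $T_i$ has $L$-degree at least $p\Phi$.

As $L$ is ample, \eqref{budget} gives $k_0p\le(1-4\eta)\delta/N$. On the other hand, $kp\ge(1-3\eta)\delta/N$. Thus $k-k_0\ge\eta\delta/(pN)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{curve}]
Suppose the theorem fails. The numbers $e$, $N$ and $\eta$ are fixed, and $\delta$ can be arbitrarily large. By Lemma \ref{div},
$$\frac{\log D}\delta\ \ge\ \frac\eta N\sum_{e/\eta\,\le\,p\,\le\,\eta\delta/N}\frac{\log p}p ,$$
where $p$ runs over primes. The right hand side tends to infinity with $\delta$. This contradicts \eqref{upper}.
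\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Replace $Z$ by a smooth affine model on which $D$ is a divisor, and $(X,B)$ by a crepant model over it with the same generic fibre. Choose a map $Z\to\mathbb A^{\dim Z-1}$ which is generically finite on $D$. Pass to a component of its geometric generic fibre. The new ground field is isomorphic to $\C$, and this base change preserves multiplicities and log discrepancies. So we may assume that $Z$ is a curve and $D=z$ is a point. Compactify $X$ and $Z$, and choose the new vertical coefficients of $B$ so that $K_X+B\sim_\Q0/Z$ still holds.

Let $W\to X$ be a log resolution of $B$ and the singular fibres, with crepant sub-boundary $B_W$. Let $S$ contain $z$ and all points over which $W$, together with $B_W$ and the exceptional divisors, is not log smooth. We may assume that the fibres over $S$ also have normal crossings with these divisors. For each $s\in S$, add to $B$ the multiple of $f^*s$ given by the lc threshold. Then $(X,B)$ is sub-lc, and over each $s\in S$ some component of $B_W$ has coefficient $1$. We must find $E$ of multiplicity one over $z$ with $a(E,X,B)\le\frac d2$.

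Let $\Gamma$ be obtained from $B_W$ by giving coefficient $1$ to all components over $S$, and coefficient $1-\epsilon$ to all horizontal exceptional divisors, for a small rational $\epsilon>0$. Then
$$K_W+\Gamma\sim_\Q\Gamma-B_W\ge0\quad\text{over }Z.$$
The divisor $\Gamma$ is big over $Z$, and subtracting a small multiple of the fibres over $S$ makes $(W,\Gamma)$ klt. By \cite{BCHM}, an MMP on $K_W+\Gamma$ over $Z$ ends with a good minimal model $Y$.

This MMP contracts only components of $\Gamma-B_W$. It contracts all the horizontal ones, as they are exceptional over the generic fibre of $f$. What remains of $\Gamma-B_W$ is vertical and nef over $Z$, and its support contains no whole fibre. So it is zero. Thus $(Y,\Gamma_Y)$ is crepant birational to $(X,B)$, and $Y$ is of Fano type over $Z$. Its generic fibre is isomorphic in codimension one to that of $f$.

Let $X'$ be the ample model over $Z$ of the horizontal part of $\Gamma_Y$. It has the same generic fibre as $X$. The crepant boundary on $X'$ is $\Theta+B'$, where $\Theta$ is the reduced preimage of $S$ and $B'\sim_\Q-(K_{X'}+\Theta)/Z$ is effective and relatively ample. By the choice of $S$, the pair $(X',\Theta+B')$ stays lc when we add a fibre over a point outside $S$. Hence Theorem \ref{curve} applies to $X'$. It gives a divisor $E$ of multiplicity one over $z$ with
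$$a(E,X,B)=a(E,X',\Theta+B')\le a(E,X',\Theta)\le\tfrac d2 .\qedhere$$
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-base}]
We may assume that $Z$ is affine. Let $D$ be a divisor over $Z$ with centre $\bar z$, and fix a resolution $W$ as in \ref{adj} for the zero boundary. Let $B$ be $\frac1q$ times a general member of $|-qK_X|$, for a sufficiently divisible $q\ge2$. Then $(X,B)$ is klt, $W$ also serves for $B$, and the components over $D$ have the same log discrepancies with and without $B$. By Theorem \ref{main} and \ref{adj}, one of them satisfies
$$a(E,X,0)\le a(D,Z,B_Z+M_Z)+\tfrac d2.$$
As $B_Z\ge0$ and the moduli part is b-nef, the negativity lemma gives $a(D,Z,B_Z+M_Z)\le a(D,Z,0)$. Now take the infimum over $D$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-age}]
Let $g$ be an automorphism of order $q$. Let it act on $\PP^1$ by $t\mapsto e^{2\pi i/q}t$. Apply Theorem \ref{curve} to
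$$X=(F\times\PP^1)/\langle g\rangle\to\PP^1/\langle g\rangle,$$
with $S=\{0,\infty\}$ and $z=0$. The resulting divisor $E$ has multiplicity one. So it is dominated by a divisor $E'$ over $F\times\PP^1$ with ramification index $q$ and $\operatorname{ord}_{E'}t=1$, and $g$ acts trivially on $E'$. The centre of $E'$ is therefore fixed pointwise.

Choose eigencoordinates $x_j$ on $F$ at a general point of this centre, with eigenvalues $e^{2\pi i\theta_j}$ and $0\le\theta_j<1$. Then $\operatorname{ord}_{E'}x_j$ is non-negative and congruent to $q\theta_j$ modulo $q$. Hence
$$\sum\theta_j\le\frac1q\sum\operatorname{ord}_{E'}x_j\le\frac1q\,a(E',F\times\PP^1,F\times\{0\})=a(E,X,\Theta)\le\frac d2 .\qedhere$$
\end{proof}

\end{document}
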